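\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\tnorm}[1]{|\!|\!| #1|\!|\!|}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\newcommand{\cL}{\mathcal L}

\title{Sharp Anisotropic Error Estimates of Lowest Order\\ Virtual Element Methods on Arbitrary Polygonal Meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The worst-case dependence of the error on the mesh geometry is determined for lowest order polygonal methods for the Poisson problem. Consider all meshes of a square with element diameters at most $h$, aspect ratios at most $\theta\le\infty$, and total perimeter at most $L$. Among methods with one unknown per vertex or per edge, assembled from positive semidefinite element matrices that are invariant under isometries, the least worst-case error has order $h^2L\min\{1,\theta h\}$. This holds in a weak norm that controls the error in the energy, and in $L^1$ up to a logarithm. The lower bound assumes no patch test and covers every stabilization. It is attained by the linear virtual element method (VEM) after its local eigenvalues are clipped to $[h_K,h_K^{-1}]$. The upper bound holds in two and three dimensions, with no assumption on the shapes of the elements or on their numbers of faces. The gradient converges with the square root of this rate.
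\end{abstract}

\section{Introduction}\label{sec:intro}
Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded Lipschitz polytope, and consider the model problem
\begin{equation}\label{eq:pde}
-\Delta u=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
The lowest order virtual element methods for \eqref{eq:pde} have one unknown per vertex \cite{basic} or one per face \cite{ALM} of a polytopal mesh. We ask how their error depends on the mesh when no geometric assumption is made, and whether any other element matrix could do better.

The early analyses assume star-shaped elements without short edges. Short edges were admitted in \cite{BLR,BS}. Cao and Chen \cite{CC,CCnc} worked in the norm of the discrete bilinear form. This let them treat a larger class of isotropic elements, as well as the anisotropic elements obtained by cutting a square with one line. They left open more general anisotropic shapes and the three dimensional conforming case. Polyhedra with maximum angle conditions are studied in \cite{Guo1,Guo2}, and trimmed background meshes in \cite{trim}. All of these results restrict the shapes of the elements.

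On triangles the conforming linear VEM is the linear finite element method. It can diverge on the flat meshes of Babu\v ska and Aziz \cite{BA,Osw}, and a single band of flat triangles is enough to prevent convergence \cite{Kuc}. The Crouzeix--Raviart method can diverge too \cite{Osw2}. Modified schemes exist for isolated bad cells \cite{DLL}. The tempered finite element method \cite{TFEM} bounds the Jacobian from below by a multiple of $h^3$ and has optimal order in the presence of a band of flat triangles; see \cite{sliver} for tetrahedra. A weak Galerkin method with more unknowns is applied to degenerate meshes in \cite{ZZ}.

The purpose of this paper is to prove matching upper and lower bounds. For an element $K$ of diameter $h_K$, call $\theta_K=h_K|\partial K|/|K|$ its aspect ratio. For a convex polygon this is comparable to length over width. On the planar meshes with $h_K\le h$, $\theta_K\le\theta$ and $\sum_K|\partial K|\le L$, the least worst-case error of a lowest order method assembled from element matrices has order
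\begin{equation}\label{eq:law}
\E=h^2L\,\min\{1,\theta h\}.
\end{equation}
The precise statement is Theorem \ref{thm:main}. Three cases show its content.
\begin{itemize}
\item If $L\eqsim h^{-1}$ and $\theta$ is bounded, then $\E\eqsim h^2$, the classical rate.
\item If $L\eqsim h^{-1}$ and the shapes are arbitrary, then $\E\eqsim h$. One method converges on all these meshes, and every method in the class loses half of the classical order on some of them.
\item If $L\eqsim\theta/h$ and $\theta h\le1$, then $\E\eqsim(\theta h)^2$. Thus the divergence threshold $\theta\eqsim h^{-1}$ of the Babu\v ska--Aziz example cannot be moved by changing the element matrices.
\end{itemize}

For the upper bound, we take any linear VEM matrix and clip its eigenvalues, relative to a scaled $L^2(\partial K)$ product, to $[h_K,h_K^{-1}]$. The local error then depends only on $h_K$ and $|\partial K|$. No trace or inverse inequality is used. Working with an error equation in the discrete norm follows \cite{CC}; see also \cite{DD}. Softening a flat element at the level $|K|\eqsim h_K^{d+1}$ is the idea of \cite{TFEM}.

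For the lower bound, we insert a thin layer of triangles between any two layers of a Babu\v ska--Aziz mesh. A soft layer adds resistance across itself. A stiff layer adds a fourth order term along itself. The product of the two effects is bounded below for every element matrix. We read both from a difference equation satisfied by the discrete solution, in the spirit of modified equations \cite{WH}. For an obstruction of a different kind, concerning the maximum principle, see \cite{WMKG}.

Section \ref{sec:vem} defines the method and derives an error equation. Section \ref{sec:mesh} introduces the geometric quantities. Section \ref{sec:upper} proves the upper bounds, and Section \ref{sec:lower} the lower bound. Appendices A and B contain two elementary tools.

We write $(\cdot,\cdot)_D$ and $\norm{\cdot}_{0,D}$ for the $L^2(D)$ product and norm, and omit $D=\Omega$. Let $\mathcal U$ be the unit ball of $W^{2,\infty}(\Omega)\cap H^1_0(\Omega)$, and set
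\[
\norm{e}_*=\sup_{z\in\mathcal U}\,(e,\Delta z).
\]
Then $\norm{e}_*\lesssim\norm{e}_{L^1}$, and for $u\in\mathcal U$ the energy error $|(f,e)|$ is at most $\norm e_*$. The constants in $\lesssim$, $\gtrsim$ and $\eqsim$ depend on $\Omega$ only.

\section{VEM}\label{sec:vem}
This section treats the conforming and the nonconforming method together.

\subsection{Virtual element spaces}
A mesh $\T$ is a finite partition of $\Omega$ into open polytopes $K$ with $h_K\le1$. The union of their boundaries is divided conformingly into $(d-1)$-simplices $F$, called faces. In two dimensions these are the edges, and hanging nodes count as vertices. Neither the number nor the shape of the faces is restricted.

Only the boundary unknowns of a virtual function enter the method. We therefore use one of the following spaces $B_K$ of functions on $\partial K$, with interpolation $I$.
\begin{itemize}
\item[\bf V.] $B_K$ consists of the continuous functions that are affine on each face, and $I$ interpolates at the vertices.
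\item[\bf F.] $B_K$ consists of the functions that are constant on each face, and $I$ takes face averages.
\end{itemize}
In both cases $Iw$ lies between the extreme values of $w$ on $\partial K$, and $\int_FIp=\int_Fp$ for $p\in\mathbb P_1$. The global space $V_h$ consists of the single-valued functions on the faces that belong to every $B_K$ and vanish on $\partial\Omega$.

Let $\bar v$ and $\bar x$ be the averages of $v$ and $x$ over $\partial K$, and let $n$ be the outward normal. Put
\[
G_Kv=\int_{\partial K}v\,n,\qquad \Pi v=\bar v+|K|^{-1}G_Kv\cdot(x-\bar x).
\]
Then $G_KIp=|K|\nabla p$ and $\Pi Ip=p$ for $p\in\mathbb P_1$. For any symmetric positive semidefinite stabilization $S_K$, the local VEM form is
\[
a_K(v,v')=|K|^{-1}G_Kv\cdot G_Kv'+S_K(v-I\Pi v,\,v'-I\Pi v').
\]
It satisfies the patch test
\begin{equation}\label{eq:patch}
a_K(Ip,v)=\nabla p\cdot G_Kv=\int_{\partial K}\partial_np\,(v-\bar v),\qquad p\in\mathbb P_1 .
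\end{equation}
The sharp dependence on the aspect ratio will be obtained with the least squares stabilization
\begin{equation}\label{eq:stab}
S_K(v,v)=\frac{|\partial K|}{|K|}\,\min_{p\in\mathbb P_1}\norm{v-Ip}_{0,\partial K}^2 .
\end{equation}
The weight $|\partial K|/|K|$ is familiar from interior penalty methods.

\subsection{Discretization using clipped element matrices}
Equip $B_K/\mathbb R$ with the inner product
\[
[v,v']=h_K^{-1}\int_{\partial K}(v-\bar v)(v'-\bar v'),\qquad |v|_K=[v,v]^{1/2},
\]
and define the self-adjoint operator $A_K$ by $[A_Kv,v']=a_K(v,v')$. Let $M_K$ have the same eigenvectors as $A_K$, with each eigenvalue $\lambda$ replaced by
\[
\min\{\max\{\lambda,h_K\},\,h_K^{-1}\}.
\]
Write $|v|_{M_K}=[M_Kv,v]^{1/2}$. Set $\chi_K=0$ if $M_K=A_K$, and $\chi_K=1$ otherwise. Finally, define
\[
m_K=|K|+\chi_Kh_K^2|\partial K|,\qquad
\Pi_hv|_K=\bar v+m_K^{-1}G_Kv\cdot(x-\bar x).
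\]
The clipped VEM is: find $u_h\in V_h$ such that
\begin{equation}\label{eq:vem}
a_h(u_h,v):=\sum_{K\in\T}[M_Ku_h,v]=(f,\Pi_hv)\qquad\forall v\in V_h .
\end{equation}
It has the unknowns and the sparsity pattern of the usual method. On elements with $\chi_K=0$ it is the usual method.

Put $\tnorm v=a_h(v,v)^{1/2}$. If $\tnorm v=0$, then $v$ is constant on each $\partial K$. Passing through common faces to $\partial\Omega$ gives $v=0$. So $\tnorm\cdot$ is a norm, and \eqref{eq:vem} is uniquely solvable on every mesh.

\subsection{Error equation}
For $w\in W^{2,\infty}(\Omega)$ and $v\in B_K$, define the flux and the residual
\[
\Phi_K(w;v)=\int_{\partial K}\partial_nw\;v-(\Delta w,\Pi_hv)_K,\qquad
R_K(w;v)=\Phi_K(w;v)-[M_KIw,v].
\]
Both vanish for constant $v$. For the duality argument we also need the symmetric form
\[
D_K(w,z)=\Phi_K(w;Iz)+\Phi_K(z;Iw)-[M_KIw,Iz]-(\nabla w,\nabla z)_K+\omega_K(w,z)+\omega_K(z,w).
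\]
Here $\omega_K=0$ in case {\bf V}, and $\omega_K(w,z)=\int_{\partial K}\partial_nw\,(z-Iz)$ in case {\bf F}.

\begin{theorem}[error equations]\label{thm:erreq}
Let $u,z\in W^{2,\infty}(\Omega)\cap H^1_0(\Omega)$, $f=-\Delta u$, and $e=u_h-Iu$. For any stabilization,
\begin{align}
a_h(e,v)&=\sum_KR_K(u;v)\qquad\forall v\in V_h,\label{eq:err1}\\
(u-\Pi_hu_h,\Delta z)&=\sum_KD_K(u,z)+\sum_KR_K(z;e).\label{eq:err2}
\end{align}
\end{theorem}
\begin{proof}
The gradient of $u$ is continuous, and $v$ is single-valued and vanishes on $\partial\Omega$. So the boundary integrals cancel, and $\sum_K\Phi_K(u;v)=(f,\Pi_hv)$. This proves \eqref{eq:err1}. The same identity for $z$ gives
\[
-(\Delta z,\Pi_hu_h)=\sum_K\Phi_K(z;Iu)+\sum_KR_K(z;e)+a_h(e,Iz).
\]
By \eqref{eq:err1}, $a_h(e,Iz)=\sum_K\bigl(\Phi_K(u;Iz)-[M_KIu,Iz]\bigr)$. Add $(u,\Delta z)=-(\nabla u,\nabla z)$. The terms $\omega_K$ sum to zero over the mesh, and \eqref{eq:err2} follows.
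\end{proof}

\section{Geometric quantities on polygonal meshes}\label{sec:mesh}
The estimates involve
\[
W_K=h_K|\partial K|,\qquad \theta_K=\frac{W_K}{|K|},\qquad
\mu_K=\max\{\norm{M_K},\norm{M_K^{-1}}\},\qquad \eta_K^2=\mu_Kh_K^2W_K .
\]
By construction $1\le\mu_K\le h_K^{-1}$, and $\mu_K=h_K^{-1}$ if $\chi_K=1$. In particular,
\begin{equation}\label{eq:eta}
\chi_Kh_KW_K\le\eta_K^2\le h_K^2|\partial K| .
\end{equation}
Below, $\norm{\nabla w}_\infty$ is taken over the convex hull of $K$.

\begin{lemma}[boundary inequalities]\label{lem:bd}
On every element, $d|K|\le W_K$. For $v\in B_K$, bounded $\phi$ and Lipschitz $w$,
\[
\Bigl|\int_{\partial K}\phi\,(v-\bar v)\Bigr|\le W_K^{1/2}\norm\phi_\infty|v|_K,\qquad
|Iw|_K\le W_K^{1/2}\norm{\nabla w}_\infty ,
\]
and $|w-Iw|\le h_K\norm{\nabla w}_\infty$ on $\partial K$. Consequently $|G_Kv|\le W_K^{1/2}|v|_K$, and for $p\in\mathbb P_1$,
\begin{equation}\label{eq:xy}
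|Ip|_K,\ |A_KIp|_K\le W_K^{1/2}|\nabla p|,\qquad [A_KIp,Ip]=|K||\nabla p|^2 .
\end{equation}
\end{lemma}
\begin{proof}
We have $d|K|=\int_{\partial K}(x-\bar x)\cdot n\le W_K$. The next bound is the Cauchy--Schwarz inequality. On $\partial K$, both $w$ and $Iw$ take their values in one interval of length $h_K\norm{\nabla w}_\infty$, which gives the two bounds on $Iw$. For the remaining claims, take $\phi=\partial_np$ and use \eqref{eq:patch}.
\end{proof}

\begin{lemma}[spectrum for the least squares stabilization]\label{lem:spec}
With \eqref{eq:stab}, the eigenvalues of $A_K$ lie in $[(3\theta_K)^{-1},2\theta_K]$. Hence $\mu_K\le\min\{3\theta_K,h_K^{-1}\}$, and $\chi_K=0$ if $3\theta_Kh_K\le1$.
\end{lemma}
\begin{proof}
Split $v=Ip+r$ in $B_K/\mathbb R$, with $r$ orthogonal to $I\mathbb P_1$. Then
\[
a_K(v,v)=|K|^{-1}|G_Kv|^2+\theta_K|r|_K^2\le2\theta_K|v|_K^2 .
\]
Conversely, $|K|\nabla p=G_Kv-G_Kr$, so
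\[
|Ip|_K^2\le W_K|\nabla p|^2\le\frac{2W_K}{|K|^2}\bigl(|G_Kv|^2+W_K|r|_K^2\bigr)=2\theta_K\,a_K(v,v).
\]
Since $\theta_K\ge1$, we also have $|r|_K^2\le\theta_K a_K(v,v)$. This proves the bounds on the spectrum. Clipping moves eigenvalues toward $1$, which gives the bound on $\mu_K$.
\end{proof}

\begin{remark}[relation to earlier assumptions]
Elements that are isotropic in the sense of \cite{CC} have bounded $\theta_K$, by the area estimate in Section 3 of that paper. A bound on $\theta_K$ also allows arbitrarily many edges and elements that are not star-shaped. $\Box$
\end{remark}

\section{Error analysis for arbitrary elements}\label{sec:upper}
By Stein's theorem \cite[Chapter VI]{Stein}, each $u\in\mathcal U$ has an extension to $\mathbb R^d$ with $W^{2,\infty}$ norm $\lesssim1$. On an element $K$, let $p$ be its linear Taylor polynomial at a point of $K$. Then
\begin{equation}\label{eq:split}
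u=p+w,\qquad|\nabla p|\lesssim1,\qquad\norm{\nabla w}_\infty\lesssim h_K,\qquad\norm{\Delta w}_{L^\infty(K)}\lesssim1 .
\end{equation}
We write $z=p'+w'$ for the same splitting of $z\in\mathcal U$.

The failure of the patch test is measured by $\zeta_p=(A_K-M_K)Ip$. Lemma \ref{lem:clip} in Appendix A, with $\tau=h_K$, and \eqref{eq:xy} give
\begin{equation}\label{eq:zeta}
\begin{gathered}
|[\zeta_p,v]|\lesssim\chi_K(h_KW_K)^{1/2}|\nabla p|\,|v|_{M_K},\qquad
|\zeta_p|_K\lesssim\chi_KW_K^{1/2}|\nabla p|,\\
|[\zeta_p,Ip']|\lesssim\chi_Kh_KW_K|\nabla p||\nabla p'| .
\end{gathered}
\end{equation}

\begin{lemma}[stability and accuracy of the reconstruction]\label{lem:rec}
For $v\in B_K$ and $p\in\mathbb P_1$,
\begin{gather*}
\norm{\nabla\Pi_hv}_{0,K}\le|v|_{M_K},\qquad
\norm{\nabla(\Pi_hIp-p)}_{0,K}\le\eta_K|\nabla p|,\\
\norm{\Pi_hIp-p}_{L^\infty(K)}\le\chi_Kh_K|\nabla p| .
\end{gather*}
\end{lemma}
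\begin{proof}
Let $y=A_KIp$. By \eqref{eq:A4} and \eqref{eq:xy}, $[M_K^{-1}y,y]\le m_K|\nabla p|^2$. Therefore
\[
|\nabla p\cdot G_Kv|=|[y,v]|\le m_K^{1/2}|\nabla p|\,|v|_{M_K}.
\]
Since $\nabla p$ is arbitrary, $|G_Kv|\le m_K^{1/2}|v|_{M_K}$. As $|K|\le m_K$, the first bound follows. The other two follow from \eqref{eq:eta} and
\[
\Pi_hIp-p=-\frac{\chi_Kh_KW_K}{m_K}\,\nabla p\cdot(x-\bar x).\qedhere
\]
\end{proof}

\begin{lemma}[estimate of the residual]\label{lem:res}
For $u\in\mathcal U$, $w$ as in \eqref{eq:split}, and $v\in B_K$,
\[
|Iw|_{M_K}\lesssim\eta_K,\qquad|\Phi_K(w;v)|\lesssim\eta_K|v|_{M_K},\qquad|R_K(u;v)|\lesssim\eta_K|v|_{M_K}.
\]
\end{lemma}
\begin{proof}
Lemma \ref{lem:bd} gives $|Iw|_{M_K}\le\mu_K^{1/2}|Iw|_K\lesssim\eta_K$. Since $\Phi_K(w;\cdot)$ vanishes on constants,
\[
\Phi_K(w;v)=\int_{\partial K}\partial_nw\,(v-\bar v)-\bigl(\Delta w,\nabla\Pi_hv\cdot(x-\bar x)\bigr)_K .
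\]
The first term is $\lesssim h_KW_K^{1/2}|v|_K\le\eta_K|v|_{M_K}$. By Lemma \ref{lem:rec}, the second is $\lesssim h_K|K|^{1/2}|v|_{M_K}\le\eta_K|v|_{M_K}$. Finally, \eqref{eq:patch} gives $\Phi_K(p;v)=[A_KIp,v]$, so
\[
R_K(u;v)=[\zeta_p,v]+\Phi_K(w;v)-[M_KIw,v].
\]
The first term is bounded by \eqref{eq:zeta} and \eqref{eq:eta}, and the other two have just been estimated.
\end{proof}

\begin{lemma}[estimate of the dual term]\label{lem:dual}
For $u,z\in\mathcal U$, $|D_K(u,z)|\lesssim\eta_K^2$.
\end{lemma}
\begin{proof}
Let $p$ be affine and $g\in W^{2,\infty}(\Omega)$. In both cases {\bf V} and {\bf F} we have $\omega_K(p,g)=0$, and Green's formula gives
\[
\Phi_K(g;Ip)+\omega_K(g,p)=\int_{\partial K}\partial_ng\;p-(\Delta g,\Pi_hIp)_K
=(\nabla g,\nabla p)_K-(\Delta g,\Pi_hIp-p)_K .
\]
Hence
\begin{equation}\label{eq:Dp}
D_K(p,g)=[\zeta_p,Ig]-(\Delta g,\Pi_hIp-p)_K .
\end{equation}
Now write
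\[
D_K(u,z)=D_K(p,p')+D_K(p,w')+D_K(p',w)+D_K(w,w').
\]
We have $|Iw|_K+|Iw'|_K\lesssim h_KW_K^{1/2}$. So by \eqref{eq:Dp}, \eqref{eq:zeta} and Lemma \ref{lem:rec}, each of the first three terms is $\lesssim\chi_Kh_KW_K\le\eta_K^2$.

In $D_K(w,w')$, the two flux terms and $[M_KIw,Iw']$ are $\lesssim\eta_K^2$ by Lemma \ref{lem:res}. The volume term is $\lesssim h_K^2|K|$. The terms $\omega_K$ are $\lesssim h_K^3|\partial K|$ by Lemma \ref{lem:bd}. Both of these bounds are at most $\eta_K^2$.
\end{proof}

The local estimates combine into the following result.

\begin{theorem}[a priori error estimate on arbitrary meshes]\label{thm:upper}
Let $d=2$ or $3$, let $\T$ be any mesh, and let $u\in\mathcal U$. Put $\eta^2=\sum_K\eta_K^2$. In both cases {\bf V} and {\bf F}, and for any stabilization, the solution of \eqref{eq:vem} satisfies
\[
\tnorm{u_h-Iu}+\Bigl(\sum_K\norm{\nabla(u-\Pi_hu_h)}_{0,K}^2\Bigr)^{1/2}\lesssim\eta,\qquad
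\norm{u-\Pi_hu_h}_*\lesssim\eta^2 .
\]
One always has $\eta^2\le\sum_Kh_K^2|\partial K|$. With the stabilization \eqref{eq:stab},
\begin{equation}\label{eq:eta2}
\eta^2\le3\sum_Kh_K^2|\partial K|\min\{1,\theta_Kh_K\}.
\end{equation}
\end{theorem}
\begin{proof}
Taking $v=e$ in \eqref{eq:err1} and using Lemma \ref{lem:res} gives $\tnorm e\lesssim\eta$. On each element,
\[
u-\Pi_hu_h=w+(p-\Pi_hIp)-\Pi_hIw-\Pi_he .
\]
By Lemmas \ref{lem:rec} and \ref{lem:res}, the gradient of this function has $L^2(K)$ norm $\lesssim\eta_K+|e|_{M_K}$. Square and sum.

For $z\in\mathcal U$, Lemmas \ref{lem:res} and \ref{lem:dual} bound the right-hand side of \eqref{eq:err2} by a multiple of $\eta^2+\eta\tnorm e\lesssim\eta^2$. The bounds on $\eta$ follow from \eqref{eq:eta} and Lemma \ref{lem:spec}.
\end{proof}

\begin{corollary}[optimal order with anisotropic elements along an interface]\label{cor:cut}
Use \eqref{eq:stab}, and let $h=\max_Kh_K$. For any $\theta_0$,
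\[
\eta^2\le h^2\Bigl(3\theta_0^2|\Omega|+\sum_{\theta_K>\theta_0}|\partial K|\Bigr).
\]
\end{corollary}
\begin{proof}
If $\theta_K\le\theta_0$, then $\theta_Kh_K^3|\partial K|=\theta_K^2h_K^2|K|\le\theta_0^2h^2|K|$. On the other elements use \eqref{eq:eta}.
\end{proof}

\begin{remark}[cut meshes]
Let a uniform grid of squares or cubes be cut along a fixed polytopal interface, which may cross a cell several times. The total perimeter of the cut elements stays bounded as $h\to0$. For $u\in\mathcal U$, Corollary \ref{cor:cut} then gives order $h$ for the gradient and order $h^2$ in $\norm\cdot_*$, wherever the cuts fall. $\Box$
\end{remark}

\begin{remark}[the role of clipping]
Without clipping, the conforming VEM on triangles is the finite element method. By \cite{Kuc}, it can fail to converge although $\sum_Kh_K^2|\partial K|\to0$. On the other hand, a mesh with very many thin triangles that satisfy the maximum angle condition needs no clipping, and there the classical estimate \cite{BA} is better than \eqref{eq:eta2}. The optimality proved next concerns the worst case. $\Box$
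\end{remark}

\section{A lower bound from a special class of anisotropic meshes}\label{sec:lower}
In this section $\Omega=(0,1)^2$. Let $\mathfrak M(h,\theta,L)$ be the set of all meshes with
\[
h_K\le h\quad\text{and}\quad\theta_K\le\theta\quad\text{for all }K,\qquad\sum_K|\partial K|\le L .
\]
The value $\theta=\infty$ is allowed. We assume
\begin{equation}\label{eq:range}
C_1h^{-1}\le L\le\min\{\theta h^{-1},h^{-2}\},
\end{equation}
where $C_1\ge288$ is a large absolute constant fixed at the end. Every mesh has $\sum_K|\partial K|\ge2/h$, so the lower limit is natural. Larger values of $L$ give nothing new. Indeed, \eqref{eq:eta2} always gives $\eta^2\le3\theta^2h^2$, and at $L=h^{-2}\le\theta/h$ one already has $\E=1$.

\subsection{Methods assembled from element matrices}
We call a method \emph{elementwise} if it has the following properties.
\begin{itemize}
\item[\bf M1.] There is one unknown per vertex, or one unknown per edge. The equations of the interior unknowns are assembled from symmetric positive semidefinite element matrices, each having the constants as its kernel.
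\item[\bf M2.] An element matrix depends only on the polygon with its vertices, and is invariant under isometries, including reflections. The rule may depend on $h$, $\theta$ and $L$.
\item[\bf M3.] The right-hand side for an interior unknown is zero if $f$ vanishes on the adjacent elements. The method returns a function $\tilde u\in L^1(\Omega)$. On an element where $f=0$, this function depends linearly on the unknowns of that element, by a rule that commutes with translations.
\end{itemize}
No consistency is required. The load and the boundary treatment are otherwise free. The class contains the linear conforming and Crouzeix--Raviart elements, the tempered method of \cite{TFEM}, the lowest order VEMs with any invariant positive stabilization, and \eqref{eq:vem} with \eqref{eq:stab}. The worst-case error of a method is
\[
E=\sup_{\T\in\mathfrak M(h,\theta,L)}\ \sup_{u\in\mathcal U}\ \norm{u-\tilde u}_* .
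\]

\subsection{Layered triangulations}
Put
\[
b=1/\lceil1/h\rceil\in[h/2,h],\qquad H=18/L\le b/8,\qquad t_0=\max\{8h/\theta,\,h^2H\}\le H .
\]
For $t\in\{H,t_0\}$ define a triangulation $\T_t$ as follows. Starting from $y_0=0$, draw horizontal lines $y=y_j$ whose spacings alternate between $H$ and $t$, beginning with $H$. Stop at the last line with $y_j\le1-H$, and add the line $y=1$. On the $j$th line, place vertices at the points of $b(\mathbb Z+j/2)$ and at both ends. Join consecutive lines by a zigzag.

Each layer consists of $2/b-1$ isosceles triangles with base $b$, and two right triangles. All heights lie in $[t,2H]$. Thus $h_K\le b$, $|\partial K|\le3b$ and $\theta_K\le8b/t\le\theta$. There are at most $2/H$ layers, and each has total perimeter at most $9$. Hence both triangulations belong to $\mathfrak M(h,\theta,L)$.

Away from $\partial\Omega$, the mesh $\T_t$ is invariant under the translations $(b,0)$ and $(0,Y)$, where $Y=H+t$. Let $\delta_{xx}$ and $\delta_{yy}$ be the second difference quotients with steps $b$ and $Y$, and let
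\[
\delta_xv=\frac{v(x+b,y)-v(x-b,y)}{2b}.
\]
Put $Q=(\frac14,\frac34)^2$ and $Q'=(\frac38,\frac58)^2$. By \eqref{eq:range}, $h\le1/C_1$. We take $C_1$ so large that all stencils below that start in $Q'$ stay well inside $Q$.

\begin{lemma}[a difference equation for the discrete solution]\label{lem:diff}
For every elementwise method there are positive numbers $\alpha_s,\gamma_s$, $s\in\{H,t_0\}$, with the following property. If $f=0$ on $Q$, then on $\T_t$ the output satisfies $\delta_x\cL\tilde u=0$ in $Q'$, where
\[
\cL=-c_1\delta_{xx}+c_2\delta_{xx}^2-c_3\Bigl(1+\frac{b^2}4\delta_{xx}\Bigr)\delta_{yy},
\]
and, with $\alpha=\alpha_H+\alpha_t$ and $\gamma=\gamma_H+\gamma_t$,
\begin{equation}\label{eq:coef}
c_1=4\alpha\gamma b^2,\qquad c_2=\frac{(\alpha-4\gamma)^2b^4}{16},\qquad c_3=4\alpha_H\alpha_tY^2 .
\end{equation}
\end{lemma}
\begin{proof}
\emph{Case 1: vertex unknowns.} Take an isosceles triangle of height $s$, with values $v_\pm$ at the ends of the base and $v_0$ at the apex. By {\bf M1} and the reflection symmetry, its quadratic form is
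\[
\alpha_s\Bigl(v_0-\frac{v_++v_-}2\Bigr)^2+\gamma_s(v_+-v_-)^2,\qquad\alpha_s,\gamma_s>0 .
\]
By {\bf M2}, triangles pointing up and down have the same coefficients, in both meshes.

Let $v_j$ denote the values on the $j$th line, and define
\[
Cv(x)=\tfrac12\bigl(v(x+b/2)+v(x-b/2)\bigr),\qquad\Sigma=1-C^2=-\tfrac{b^2}4\delta_{xx}.
\]
The layer of height $s$ between lines $j$ and $j+1$ has the energy
\[
\alpha_s\sum\bigl(|v_{j+1}-Cv_j|^2+|v_j-Cv_{j+1}|^2\bigr)+4\gamma_s\sum\bigl(v_j\Sigma v_j+v_{j+1}\Sigma v_{j+1}\bigr),
\]
up to terms near $\partial\Omega$. Let $\alpha_-$ and $\alpha_+$ belong to the layers below and above line $j$. Inside $Q$, the equations on this line are
\[
Pv_j=2C(\alpha_-v_{j-1}+\alpha_+v_{j+1}),\qquad P=\alpha(1+C^2)+4\gamma\Sigma=2\alpha-(\alpha-4\gamma)\Sigma .
\]
On lines $j\pm1$ the same equations hold with $\alpha_-$ and $\alpha_+$ exchanged. Applying $P$ once more therefore gives
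\[
P^2v_j=4C^2\bigl(\alpha^2v_j+\alpha_H\alpha_t(v_{j+2}-2v_j+v_{j-2})\bigr).
\]
Since $P^2-4\alpha^2C^2=16\alpha\gamma\Sigma+(\alpha-4\gamma)^2\Sigma^2$, this is $\cL v=0$. The operator $\cL$ is a combination of translations that preserve the mesh. So {\bf M3} gives $\cL\tilde u=0$, and hence $\delta_x\cL\tilde u=0$.

\emph{Case 2: edge unknowns.} We pass to a conjugate function, as in the classical duality between conforming and Crouzeix--Raviart elements \cite{AF}. Let $N_K$ be the element matrix and $N_K^+$ its pseudoinverse. Let $J_K$ map the vertex values of $K$ to their counterclockwise differences along the three edges.

The three entries of $N_Kv$ sum to zero. Inside $Q$, the two entries that belong to a common edge cancel. Hence, on a simply connected union of triangles in $Q$ that contains all stencils in use, there is a vertex function $\varphi$ with $N_Kv=J_K\varphi$ for every $K$. Since $J_K^\top$ annihilates constants,
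\[
J_K^\top v=N_K^*\varphi,\qquad N_K^*:=J_K^\top N_K^+J_K .
\]
The entry of $J_K^\top v$ at a vertex is the value on the incoming edge minus the value on the outgoing edge. These entries sum to zero around an interior vertex. So $\varphi$ solves the homogeneous vertex equations with element matrices $N_K^*$. These matrices satisfy {\bf M1} and {\bf M2}. Let $\alpha_s,\gamma_s$ be their coefficients.

By Case 1, $\cL\varphi=0$. Therefore $J_K^\top\cL v=N_K^*\cL\varphi=0$, which says that $\cL v$ has the same value on the three edges of each triangle. Thus $\cL v$ is constant, and $\delta_x\cL v=0$. Now apply {\bf M3}.
\end{proof}

\begin{lemma}[accuracy constrains the coefficients]\label{lem:test}
Let $\varepsilon=E+h^2$. There is an absolute constant $\varepsilon_0>0$ such that, if $\varepsilon\le\varepsilon_0$, then on both meshes $\T_t$
\[
|c_1-c_3|+c_2\lesssim\varepsilon\,c_3 .
\]
\end{lemma}
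\begin{proof}
For $k=1,2$, fix $u^k\in\mathcal U$ that equals a nonzero multiple of $e^{kx}\cos ky$ on $Q$. Then $f=0$ on $Q$. Fix also a nonzero cutoff $\xi\in C_c^\infty(Q')$ with $\xi\ge0$. Put $\sigma=c_1+c_2+c_3$, and let $\psi=(\delta_x\cL)^*(\xi u^k)$, where $*$ denotes the $L^2$ adjoint.

Difference quotients are bounded by the corresponding derivatives, so $\psi\in C_c^\infty(Q)$ and $\norm\psi_{C^1}\lesssim\sigma$. Lemma \ref{lem:diff} and \eqref{eq:B1} give
\[
|(\delta_x\cL u^k,\xi u^k)|=|(u^k-\tilde u,\psi)|\lesssim E\sigma .
\]
The function $u^k$ is an eigenfunction of all the difference quotients in $Q'$, and $b,Y\le h$. Hence
\[
\delta_x\cL u^k=\frac{\sinh kb}{b}\,\bigl(k^2(c_3-c_1)+k^4c_2+O(h^2\sigma)\bigr)u^k\quad\text{in }Q' .
\]
It follows that $|c_3-c_1+k^2c_2|\lesssim\varepsilon\sigma$ for $k=1,2$, and so $|c_1-c_3|+c_2\lesssim\varepsilon\sigma$. Since $\sigma\le2c_3+|c_1-c_3|+c_2$, the claim follows for small $\varepsilon$.
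\end{proof}

\subsection{Optimal convergence rates}
\begin{theorem}[the optimal worst-case error]\label{thm:main}
There is an absolute constant $C_1$ such that the following holds under \eqref{eq:range}, with $\E=h^2L\min\{1,\theta h\}$.
\begin{itemize}
\item[\rm(i)] Every elementwise method has worst-case error $E\gtrsim\E$. The same lower bound holds for the error in $L^1(\Omega)$ and in $L^2(\Omega)$.
\item[\rm(ii)] The clipped VEM \eqref{eq:vem} with the stabilization \eqref{eq:stab}, in either case {\bf V} or {\bf F}, satisfies
\[
\norm{u-\Pi_hu_h}_*\lesssim\E,\qquad\norm{u-\Pi_hu_h}_{L^1}\lesssim\E\log(e/h)
\]
for all $u\in\mathcal U$ and all meshes in $\mathfrak M(h,\theta,L)$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) We first show that $\varepsilon\gtrsim\E$. Since $\E\le1$, we may assume that $\varepsilon$ is below a small absolute constant. Then Lemma \ref{lem:test} applies, and $c_1\le2c_3$.

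On $\T_H$, formula \eqref{eq:coef} and Lemma \ref{lem:test} give
\begin{equation}\label{eq:pure}
\frac{\gamma_Hb^2}{\alpha_HH^2}=\frac{c_1}{c_3}=1+O(\varepsilon).
\end{equation}
Now consider $\T_t$ with $t=t_0$, and put
\[
\rho=\alpha_H/\alpha_t,\qquad\nu=t/H\le1,\qquad\lambda=b^2/H .
\]
The ratio $\rho$ measures the resistance of a thin layer. Because $\gamma\ge\gamma_H$,
\[
1+O(\varepsilon)=\frac{c_1}{c_3}=\frac{\alpha\gamma b^2}{\alpha_H\alpha_tY^2}
\ge\frac{1+\rho}{(1+\nu)^2}\cdot\frac{\gamma_Hb^2}{\alpha_HH^2}.
\]
Together with \eqref{eq:pure}, this shows that the thin layers must be stiff:
\begin{equation}\label{eq:stiff}
\rho\lesssim\nu+\varepsilon .
\end{equation}
Stiff layers in turn produce a large fourth order term. From $c_1\le2c_3$, $4\alpha_H\alpha_t\le\alpha^2$ and $Y\le2H\le b/4$, we get $\gamma\le\alpha/32$. Hence $(\alpha-4\gamma)^2\ge\alpha^2/2\ge\alpha_t^2/2$, and
\begin{equation}\label{eq:bend}
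\varepsilon\gtrsim\frac{c_2}{c_3}=\frac{(\alpha-4\gamma)^2b^4}{64\,\alpha_H\alpha_tY^2}\ge\frac{\lambda^2}{512\,\rho}.
\end{equation}
Multiplying \eqref{eq:stiff} and \eqref{eq:bend} yields $\lambda^2\lesssim\varepsilon(\nu+\varepsilon)$. Therefore
\[
\varepsilon\gtrsim\lambda\min\{1,\lambda/\nu\}.
\]
Here $\lambda\eqsim h^2L$ and $\lambda/\nu=b^2/t_0\gtrsim\min\{\theta h,1\}$. Thus $E+h^2\ge c\,\E$, with a constant $c>0$ that does not depend on $C_1$.

By \eqref{eq:range}, $\E\ge\min\{C_1h,C_1^2h^2\}=C_1^2h^2$. Choosing $C_1$ with $c\,C_1^2\ge2$ gives $E\ge c\,\E/2$. The bounds in $L^1$ and $L^2$ follow from $\norm\cdot_*\lesssim\norm\cdot_{L^1}\le\norm\cdot_{L^2}$.

(ii) The first bound is Theorem \ref{thm:upper} with \eqref{eq:eta2}. For the second, let $\psi\in C_c^\infty(\Omega)$ with $|\psi|\le1$, and let $z\in H^1_0(\Omega)$ solve $\Delta z=\psi$. By \eqref{eq:B2}, the splitting \eqref{eq:split} holds for $z$ with $\norm{\nabla w'}_\infty\lesssim\ell_Kh_K$, where $\ell_K=\log(e/h_K)\ge1$. The other bounds in \eqref{eq:split} are unchanged.

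The proofs of Lemmas \ref{lem:res} and \ref{lem:dual} use only \eqref{eq:split} and are linear in $z$. They therefore give
\[
|R_K(z;v)|\lesssim\ell_K\eta_K|v|_{M_K},\qquad|D_K(u,z)|\lesssim\ell_K\eta_K^2 .
\]
From \eqref{eq:err2} and the Cauchy--Schwarz inequality,
\[
|(u-\Pi_hu_h,\psi)|\lesssim\eta\Bigl(\sum_K\ell_K^2\eta_K^2\Bigr)^{1/2}.
\]
The function $s\mapsto s\log(e/s)$ increases on $(0,1]$, so the sum is $\lesssim\E\log^2(e/h)$. Take the supremum over $\psi$.
\end{proof}

\begin{remark}[when the usual VEM is already optimal]
If $3\theta h\le1$, no eigenvalue is clipped, by Lemma \ref{lem:spec}. In this range the usual VEM with the stabilization \eqref{eq:stab} attains the lower bound. For larger $\theta$ the optimal rate $h^2L$ does not depend on the shapes at all. $\Box$
\end{remark}

\begin{remark}[restriction of the lower bound]
The proof uses the positivity of each element matrix, through $\gamma\ge\gamma_H$. It also uses the fact that a triangle receives the same matrix in two different meshes. Methods with more unknowns, or with matrices that depend on neighboring elements, are not covered. $\Box$
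\end{remark}

\section{Conclusion and Future Work}
For lowest order elementwise methods in the plane, the optimal worst-case error is $h^2L\min\{1,\theta h\}$. The linear VEM attains it with an explicit stabilization and a clipping of its local eigenvalues. In two and three dimensions, the clipped method converges for smooth solutions whenever $\sum_Kh_K^2|\partial K|\to0$, for any stabilization and any element shapes.

Three points are not settled here. The lower bound is proved only for $d=2$. We do not show that the rate $\E^{1/2}$ for the gradient is the best possible among all elementwise methods. Finally, the upper bounds require $u\in W^{2,\infty}$, as do those of \cite{TFEM}, whereas \cite{CC} needs only $u\in H^2$ on its more restricted meshes.

\appendix
\section{Inequalities for clipped operators}
\begin{lemma}[clipping inequalities]\label{lem:clip}
Let $A$ be self-adjoint and positive semidefinite on a finite dimensional space with inner product $[\cdot,\cdot]$. For $0<\tau\le1$, let $M$ arise from $A$ by clipping the eigenvalues to $[\tau,\tau^{-1}]$. Put $\chi=0$ if $M=A$, and $\chi=1$ otherwise. For $y=Ax$, $y'=Ax'$ and $\zeta=(A-M)x$,
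\begin{align}
[M^{-1}\zeta,\zeta]&\le\chi\tau(|x|^2+|y|^2),\\
|\zeta|^2&\le\chi(|x|^2+|y|^2),\\
|[\zeta,x']|&\le\chi\tau(|x||x'|+|y||y'|),\\
[M^{-1}y,y]&\le[x,y]+\chi\tau|y|^2 .\label{eq:A4}
\end{align}
\end{lemma}
\begin{proof}
Use an orthonormal eigenbasis of $A$, and consider the component $i$ with eigenvalue $\lambda$. Let $\tilde\lambda$ be the clipped value.

If $\tau\le\lambda\le\tau^{-1}$, then $\zeta_i=0$ and $y_i^2/\tilde\lambda=x_iy_i$.

If $\lambda<\tau$, then $\tilde\lambda=\tau$ and $|\zeta_i|\le\tau|x_i|$. So $\zeta_i^2/\tilde\lambda\le\tau x_i^2$ and $|\zeta_ix_i'|\le\tau|x_ix_i'|$. Also $y_i^2/\tilde\lambda\le x_iy_i$.

If $\lambda>\tau^{-1}$, then $\tilde\lambda=\tau^{-1}$ and $|\zeta_i|\le|y_i|$. So $\zeta_i^2/\tilde\lambda\le y_i^2/\tilde\lambda=\tau y_i^2$. Since $|x_i'|\le\tau|y_i'|$, also $|\zeta_ix_i'|\le\tau|y_iy_i'|$.

Sum over $i$, and use the Cauchy--Schwarz inequality for the third bound.
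\end{proof}

\section{Regularity on the square}
Let $\Omega=(0,1)^2$ and $\psi\in C_c^\infty(\Omega)$, and let $z\in H^1_0(\Omega)$ solve $\Delta z=\psi$. Odd reflection in the sides extends $z$ and $\psi$ to smooth periodic functions on $\mathbb R^2$ that satisfy the same equation. The maximum principle gives $\norm z_\infty\lesssim\norm\psi_\infty$. The interior estimates for the Poisson equation \cite[Theorems 4.6 and 3.9]{GT} then yield
\begin{equation}\label{eq:B1}
\norm z_{W^{2,\infty}}\lesssim\norm\psi_{C^1},\qquad\text{and so}\qquad|(g,\psi)|\lesssim\norm g_*\norm\psi_{C^1}\quad\text{for }g\in L^1(\Omega),
\end{equation}
and, for $0<|x-x'|\le1$,
\begin{equation}\label{eq:B2}
|\nabla z(x)|\lesssim\norm\psi_\infty,\qquad
|\nabla z(x)-\nabla z(x')|\lesssim\norm\psi_\infty\,|x-x'|\log\frac e{|x-x'|}.
\end{equation}

\begin{thebibliography}{99}\small
\bibitem{AF} D.~N. Arnold and R.~S. Falk, A uniformly accurate finite element method for the Reissner--Mindlin plate, SIAM J. Numer. Anal. 26 (1989).
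\bibitem{ALM} B. Ayuso de Dios, K. Lipnikov and G. Manzini, The nonconforming virtual element method, ESAIM Math. Model. Numer. Anal. 50 (2016).
\bibitem{BA} I. Babu\v ska and A.~K. Aziz, On the angle condition in the finite element method, SIAM J. Numer. Anal. 13 (1976), 214--226.
\bibitem{basic} L. Beir\~ao da Veiga, F. Brezzi, A. Cangiani, G. Manzini, L.~D. Marini and A. Russo, Basic principles of virtual element methods, Math. Models Methods Appl. Sci. 23 (2013).
\bibitem{trim} L. Beir\~ao da Veiga, C. Canuto, R.~H. Nochetto, G. Vacca and M. Verani, A virtual element method for elliptic problems on trimmed background meshes, arXiv:2606.10218.
\bibitem{BLR} L. Beir\~ao da Veiga, C. Lovadina and A. Russo, Stability analysis for the virtual element method, Math. Models Methods Appl. Sci. 27 (2017).
\bibitem{BS} S.~C. Brenner and L.-Y. Sung, Virtual element methods on meshes with small edges or faces, Math. Models Methods Appl. Sci. 28 (2018).
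\bibitem{CC} S. Cao and L. Chen, Anisotropic error estimates of the linear virtual element method on polygonal meshes, arXiv:1806.09069.
\bibitem{CCnc} S. Cao and L. Chen, Anisotropic error estimates of the linear nonconforming virtual element methods, arXiv:1806.09054.
\bibitem{DD} D.~A. Di Pietro and J. Droniou, A third Strang lemma and an Aubin--Nitsche trick for schemes in fully discrete formulation, Calcolo 55 (2018).
\bibitem{DLL} M. Duprez, V. Lleras and A. Lozinski, Finite element method with local damage on the mesh, arXiv:1808.06350.
\bibitem{GT} D. Gilbarg and N.~S. Trudinger, Elliptic Partial Differential Equations of Second Order, Springer, 2001.
\bibitem{Guo1} R. Guo, On the maximum angle conditions for polyhedra with virtual element methods, arXiv:2212.07241.
\bibitem{Guo2} R. Guo, Virtual element methods based on boundary triangulation: fitted and unfitted meshes, arXiv:2501.04021.
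\bibitem{Kuc} V. Ku\v cera, On necessary and sufficient conditions for finite element convergence, arXiv:1601.02942.
\bibitem{Osw} P. Oswald, Divergence of FEM: Babu\v ska--Aziz triangulations revisited, Appl. Math. 60 (2015), 473--484.
\bibitem{Osw2} P. Oswald, Nonconforming P1 elements on distorted triangulations: lower bounds for the discrete energy norm error, Appl. Math. 62 (2017).
\bibitem{TFEM} A. Quiriny, V. Ku\v cera, J. Lambrechts, N. Mo\"es and J.-F. Remacle, The tempered finite element method, arXiv:2411.17564.
\bibitem{sliver} A. Quiriny, J. Lambrechts, N. Mo\"es, V. Ku\v cera and J.-F. Remacle, Taming slivers: a robust TFEM framework for reliable computations on degenerate tetrahedral meshes, arXiv:2606.14301.
\bibitem{Stein} E.~M. Stein, Singular Integrals and Differentiability Properties of Functions, Princeton University Press, 1970.
\bibitem{WMKG} M. Wardetzky, S. Mathur, F. K\"alberer and E. Grinspun, Discrete Laplace operators: no free lunch, Eurographics Symposium on Geometry Processing, 2007, 33--37.
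\bibitem{WH} R.~F. Warming and B.~J. Hyett, The modified equation approach to the stability and accuracy analysis of finite-difference methods, J. Comput. Phys. 14 (1974).
\bibitem{ZZ} R. Zhang and S. Zhang, Convergent finite elements on arbitrary meshes, the WG method, arXiv:2407.19382.
\end{thebibliography}

\end{document}
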